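# The Cubic Skein Algebra and the 3-Move Classes of Links

Claude

*Autonomous unpublished manuscript*

## Abstract

The Montesinos–Nakanishi conjecture asserted that every link can be reduced to a trivial link by 3-moves. Dąbkowski and Przytycki disproved it using the Burnside group of a link. We show that no finite list of exceptions repairs the conjecture, and that the Burnside group is far from being the only obstruction.

Our tool is an ideal in an exterior algebra over $\mathbb F_3$, which is attached to a link and preserved by 3-moves. With it we prove that the closed $n$-braids having the Burnside group of the trivial $n$-component link lie in doubly exponentially many 3-move classes.

We also prove that the cubic skein algebra of the 3-sphere, over its universal coefficient ring, is not finitely generated. The analogues of the Kauffman tangle algebras on two or more strands are not finitely generated over it. The same holds in every degree greater than three.

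## 0 Introduction

The Kauffman polynomial [Ka] can be evaluated on any link because its skein relation has degree two in a crossing, so that every crossing may be switched. Przytycki proposed the study of relations of higher degree, and the cubic case was developed by Przytycki and Tsukamoto [PT].

**Definition 0.1.** Fix $d\ge2$ and let
$$R_d=\mathbb Z[\lambda^{\pm1},\kappa_0^{\pm1},\kappa_1,\dots,\kappa_{d-1},\kappa_d^{\pm1},\kappa_\infty].$$
For $m\ge0$, consider the isotopy classes of unoriented framed tangles in a ball with $2m$ fixed endpoints, closed components being allowed. Let $\mathcal T_m^d$ be the $R_d$-module they generate, subject to
$$\kappa_0L_0+\kappa_1L_1+\dots+\kappa_dL_d+\kappa_\infty L_\infty=0,\qquad L^{(1)}=\lambda L .$$
The tangles in the first relation agree outside a small ball. Inside it, $L_i$ consists of two strands with $i$ half twists, and $L_\infty$ of a cap and a cup. The tangle $L^{(1)}$ is $L$ with one extra twist in its framing.

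The **skein algebra** is $\mathcal S^d=\mathcal T_0^d$, with split union as its product and the empty link as its identity. Each $\mathcal T_m^d$ is an $\mathcal S^d$-module.

When $d=2$, the algebra $\mathcal S^2$ is generated by the unknot, and $\mathcal T^2_m$ is spanned over it by $(2m-1)!!$ descending tangles. This finiteness underlies the theory of the Kauffman tangle algebras; see Morton and Wassermann [MW]. The algebra $\mathcal S^3$ is the *cubic* skein algebra, also known as the fourth skein module of $S^3$.

The simplest cubic relation is $L_3=L_0$. Replacing one of these tangles by the other is called a *3-move*. The Montesinos–Nakanishi conjecture [Ki, Problem 1.59] predicted that every link is 3-move equivalent to a trivial link, and it was correspondingly expected that the unknot generates $\mathcal S^3$.

Chen [C] reduced the conjecture for closed 5-braids to a single link. Dąbkowski and Przytycki [DP1, DP2] then showed that this link is a counterexample. Their invariant is the *Burnside group* of a link, the largest quotient of exponent three of the fundamental group of its double branched cover. Niebrzydowski and Przytycki [NP] introduced a quandle version of this invariant, and Bakshi et al. [B+] have examined the links with at most 20 crossings.

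The counterexample leaves two questions.

1. Does finiteness survive in a weaker form? That is, do finitely many links generate $\mathcal S^3$ as an algebra, and do finitely many tangles generate $\mathcal T_m^3$ over it?
2. Is the Burnside group the only obstruction? That is, must a link with the Burnside group of a trivial link be reducible to a trivial link?

We know of no earlier answer to either question. We show that both answers are negative.

In Section 1 we attach to a link an ideal in an exterior algebra and prove that 3-moves preserve it. The construction applies the method of quandle modules, due to Andruskiewitsch and Graña [AG] and Carter, Elhamdadi, Graña and Saito [CEGS], to Bruck's example of a commutative Moufang loop that is not nilpotent [Br, Chapter VIII].

In Section 2 we compute leading terms of this ideal for closures of certain iterated commutators in the braid group. The first case reproves by hand that the Montesinos–Nakanishi conjecture is false.

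Section 3 answers the second question. For $n\ge16$, the closed $n$-braids with the Burnside group of the trivial $n$-component link lie in at least
$$3^{\,3^{\lfloor (n-1)/5\rfloor}-2n^2}$$
different 3-move classes. By comparison, Burnside groups can distinguish at most $3^{n^4}$ classes of closed $n$-braids altogether.

Section 4 answers the first question, for every $d\ge3$. Thus two is the only degree in which the modules of Definition 0.1 all have these finiteness properties.

## 1 The Exterior Ideal of a Link

In this section we define the invariant and establish its formal properties. Throughout, $\mathbb F$ is the field with three elements.

**Definition 1.1.** A **commutative kei** is a set $Q$ with a binary operation satisfying
$$p*p=p,\qquad p*q=q*p,\qquad (p*q)*q=p,\qquad (p*q)*r=(p*r)*(q*r).$$
A **$Q$-colouring** of a link diagram assigns an element of $Q$ to each arc. At a crossing whose over-arc has colour $q$, the two under-arcs must have colours $p$ and $p*q$, for some $p$.

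Write $s_q(p)=p*q$. Each $s_q$ is an automorphism of $Q$ with $s_q^2=1$, and $s_{p*q}=s_qs_ps_q$. The braid group $B_n$ acts on $Q^n$ on the left by
$$\sigma_i\cdot(\dots,p_i,p_{i+1},\dots)=(\dots,p_{i+1},\,p_i*p_{i+1},\dots).\tag{1}$$
The colourings of the closure $\widehat\beta$ of a braid are the fixed points of $\beta$. The element $\sigma_i^3$ acts trivially, since
$$(p,q)\mapsto(q,p*q)\mapsto(p*q,p)\mapsto(p,q).$$

Suppose that two diagrams differ by a Reidemeister move or a 3-move. Then each colouring of one agrees, away from the move, with exactly one colouring of the other. This bijection commutes with homomorphisms of commutative keis.

Every $\mathbb F$-vector space $V$ is a commutative kei under $a*b=-a-b$. Colourings by $\mathbb F$ itself are Fox 3-colourings. Let $\Lambda=\Lambda(V)$ be the exterior algebra, and let $E=E(V)$ be its even part. For finite dimensional $V$, the ring $E$ is commutative and local, with residue field $\mathbb F$.

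The next operation is the one associated with Bruck's loop. We verify its properties directly.

**Proposition 1.2.** *For every $E$-module $N$, the set $V\times N$ is a commutative kei under*
$$(a,x)*(b,y)=\bigl(-a-b,\;-(1+ab)x-(1-ab)y\bigr).\tag{2}$$

*Proof.* Only the second coordinates need checking. Idempotence follows from $a^2=0$, and commutativity from $ab=-ba$.

Let $p=(a,x)$, $q=(b,y)$ and $r=(c,z)$. Any product of four vectors from the span of $a,b,c$ is zero. As $(-a-b)b=-ab$, the second coordinate of $(p*q)*q$ is
$$(1-ab)(1+ab)x+\bigl((1-ab)^2-(1+ab)\bigr)y=x-3ab\,y=x.$$

The second coordinate of $(p*q)*r$ is
$$(1+ab-ac-bc)\,x+(1-ab-ac-bc)\,y-(1+ac+bc)\,z.$$
Put $\theta=(-a-c)(-b-c)=ab+ac-bc$. The second coordinate of $(p*r)*(q*r)$ is
$$(1+\theta+ac)\,x+(1-\theta+bc)\,y+(2-ac-bc)\,z.$$
These two expressions agree because $2=-1$. ∎

Let $D$ be a link diagram. Let $V(D)$ be the $\mathbb F$-vector space with a generator $a_\alpha$ for each arc $\alpha$, and a relation
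$$a_\alpha+a_{\alpha'}+a_\gamma=0$$
for each crossing with over-arc $\gamma$ and under-arcs $\alpha,\alpha'$. Colourings of $D$ by a vector space $U$ correspond to linear maps $V(D)\to U$. We call $\alpha\mapsto a_\alpha$ the *universal colouring*, and we put $r(D)=\dim V(D)$.

Now take $E=E(V(D))$. Let $M(D)$ be the $E$-module with a generator $x_\alpha$ for each arc, and a relation
$$x_{\alpha'}+(1+a_\alpha a_\gamma)x_\alpha+(1-a_\alpha a_\gamma)x_\gamma=0$$
for each crossing. By Proposition 1.2, it does not matter which under-arc is called $\alpha$. For every $E$-module $N$,
$$\operatorname{Hom}_E(M(D),N)=\{\text{colourings by }V(D)\times N\text{ lifting the universal colouring}\}.\tag{3}$$
Reducing the relations modulo the maximal ideal gives $M(D)\otimes_E\mathbb F\cong V(D)$. By Nakayama's lemma, the least number of generators of $M(D)$ is $r(D)$.

**Definition 1.3.** The **exterior ideal** $I(D)\subseteq E$ is generated by the entries of a presentation matrix of $M(D)$ on $r(D)$ generators. Filter $\Lambda/I(D)\Lambda$ by the images $F^j$ of $\Lambda^{\ge j}$, and put
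$$h_D(t)=\sum_{j\ge0}\dim(F^j/F^{j+1})\,t^j .$$

The ideal $I(D)$ is the Fitting ideal of $M(D)$ of index $r(D)-1$, so it does not depend on the presentation [E, §20.2]. It lies in the maximal ideal, so $h_D(0)=1$. The trivial $n$-component link has $I=0$ and $h=(1+t)^n$.

**Proposition 1.4.**

*(a) Suppose that $D$ and $D'$ represent 3-move equivalent links. Then some linear isomorphism $V(D)\to V(D')$ induces an isomorphism of exterior algebras carrying $I(D)$ onto $I(D')$. In particular $h_D=h_{D'}$.*

*(b) For a split union, $h_{D\sqcup D'}=h_Dh_{D'}$.*

*(c) Let $k\ge1$, and let $W_k(D)\subseteq\Lambda^{2k}$ consist of the degree $2k$ components of the elements of $I(D)$. Suppose that $M(D)$ has a presentation on $r(D)$ generators with all entries in $\Lambda^{\ge2k}$. Then $W_k(D)$ is spanned by the degree $2k$ components of these entries, and*
$$h_D(t)=(1+t)^{r(D)}-\dim W_k(D)\;t^{2k}+O(t^{2k+1}).$$

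*Proof.* (a) We may assume that the diagrams differ by one move. The bijection of colourings by a vector space $U$ is natural in $U$. By Yoneda's lemma, it comes from an isomorphism $V(D)\cong V(D')$ matching the universal colourings. Identify both spaces with one space $V$.

The projection $V\times N\to V$ is a homomorphism of keis, and so is the map $V\times N\to V\times N'$ induced by any $E$-linear map. Hence the bijection of colourings restricts to a bijection between the sets (3) for $D$ and $D'$, natural in $N$. Yoneda's lemma gives $M(D)\cong M(D')$, and so the Fitting ideals agree.

(b) We have $V(D\sqcup D')=V(D)\oplus V(D')$, and we may use a block diagonal presentation of $M(D\sqcup D')$. Thus $I(D)$ and $I(D')$ generate $I(D\sqcup D')$.

Even elements are central in an exterior algebra. Multiplication therefore identifies the filtered vector space belonging to $D\sqcup D'$ with the tensor product of those belonging to $D$ and $D'$.

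(c) When an entry is multiplied by an element of $\Lambda$, only the constant term of that element contributes in degree $2k$. This gives the description of $W_k(D)$. It also shows that $F^j/F^{j+1}=\Lambda^j$ for $j<2k$, and that $F^{2k}/F^{2k+1}=\Lambda^{2k}/W_k(D)$. ∎

**Notational conventions.** From now on we write $V(L)$, $I(L)$, $W_k(L)$ and $h_L$ for a link $L$. Group commutators are $[g,g']=gg'g^{-1}g'^{-1}$. The lower central series of a group $G$ is $G=\gamma_1G\supseteq\gamma_2G\supseteq\cdots$.

## 2 A Representation of the Level Three Braid Group

Our aim here is to produce many braids whose closures have a non-zero exterior ideal lying in high degree.

Let $\Gamma_n$ be the kernel of the linear action (1) of $B_n$ on $\mathbb F^n$. It is a normal subgroup, and it acts trivially on $U^n$ for every $\mathbb F$-vector space $U$. Let $V$ have basis $a_1,\dots,a_n$, and put $E=E(V)$.

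Formula (2) is $E$-linear in the second coordinates. So for each $\beta\in\Gamma_n$ there is a matrix $\rho(\beta)$ over $E$ such that
$$\beta\cdot\bigl((a_i,x_i)\bigr)_{i}=\bigl((a_i,(\rho(\beta)x)_i)\bigr)_{i}$$
for every $E$-module $N$ and every $x\in N^n$. This defines a homomorphism $\rho:\Gamma_n\to GL_n(E)$. Modulo $\Lambda^{\ge2}$ the second coordinates obey the same rule as the first, and hence $\rho(\beta)\equiv1$.

**Lemma 2.1.** *If $\beta\in\Gamma_n$, then $V(\widehat\beta)=V$, and $I(\widehat\beta)$ is generated by the entries of $\rho(\beta)-1$.*

*Proof.* Every element of $U^n$ is fixed by $\beta$, so the universal colouring is $(a_1,\dots,a_n)$. Its lifts to $V\times N$ are the solutions of $\rho(\beta)x=x$. By (3), the matrix $\rho(\beta)-1$ presents $M(\widehat\beta)$ on $n$ generators. ∎

Everything that follows rests on one calculation with five strands. Put $\delta=\sigma_4\sigma_3\sigma_2\sigma_1\in B_5$.

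**Lemma 2.2.** *The braid $\delta^{10}$ lies in $\Gamma_5$. Apply it to a tuple $p_i=(b_i,y_i)$, $1\le i\le5$, in a kei of the form (2). In the second coordinate of the first entry of the result, the coefficient of $y_5$ is congruent to*
$$-(b_3-b_2)(b_4-b_2)\pmod{\Lambda^{\ge4}}.$$

*Proof.* In any commutative kei, put $S=s_{p_5}s_{p_4}s_{p_3}s_{p_2}s_{p_1}$. Since $s_{p*q}s_q=s_qs_p$, the braid action does not change $S$. Since $s_{p_1}(p_1)=p_1$, we have
$$\delta\cdot(p_1,\dots,p_5)=(p_2,\dots,p_5,Sp_1).$$
It follows that $\delta^{10}$ replaces each $p_i$ by $S^2p_i$. On a vector space, $S$ has the form $u\mapsto-u+\text{constant}$, so $S^2=1$ there. Hence $\delta^{10}\in\Gamma_5$.

We now compute $S^2p_1$ in ten steps, reading the indices of $b_l$ and $y_l$ modulo 5. Starting from $(u_0,z_0)=(b_1,y_1)$, put
$$u_l=-u_{l-1}-b_l,\qquad\theta_l=u_{l-1}b_l,\qquad z_l=-(1+\theta_l)z_{l-1}-(1-\theta_l)y_l .$$
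The element $y_5$ enters at the steps $l=5$ and $l=10$. Its coefficient in $z_{10}$ is therefore
$$(1-\theta_5)\prod_{l=6}^{10}(1+\theta_l)-(1-\theta_{10})\equiv\theta_6+\theta_7+\theta_8+\theta_9-(\theta_5+\theta_{10})\pmod{\Lambda^{\ge4}}.\tag{4}$$

The recursion gives
$$\begin{aligned}
u_4&=-b_1-b_2+b_3-b_4, & u_5&=b_1+b_2-b_3+b_4-b_5,\\
u_6&=b_1-b_2+b_3-b_4+b_5, & u_7&=-b_1-b_3+b_4-b_5,\\
u_8&=b_1-b_4+b_5, & u_9&=-b_1-b_5 .
\end{aligned}$$
Consequently
$$\begin{aligned}
\theta_6&=(b_2-b_3+b_4-b_5)b_1, & \theta_7&=(b_1+b_3-b_4+b_5)b_2,\\
\theta_8&=(-b_1+b_4-b_5)b_3, & \theta_9&=(b_1+b_5)b_4,
\end{aligned}$$
and
$$\theta_5+\theta_{10}=(u_4+u_9)b_5=(b_1-b_2+b_3-b_4)b_5 .$$
In (4), all terms containing $b_1$ or $b_5$ cancel. What remains is
$$b_3b_2-b_4b_2+b_4b_3=-(b_3-b_2)(b_4-b_2).\qquad∎$$

**Remark.** Lemmas 2.1 and 2.2 show that the closure of $\delta^{10}$ has a non-zero exterior ideal. So it is not 3-move equivalent to a trivial link. This recovers a counterexample from [DP1].

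For $j\in\{3,4,5\}$, let $g_j=\sigma_5\sigma_4\cdots\sigma_j\in B_6$. Regarding $\delta$ as a braid on the first five strands, put
$$\eta_j=g_j^{-1}\delta^{10}g_j\in\Gamma_6 .$$

**Lemma 2.3.** *Let $\{3,4,5\}\setminus\{j\}=\{l,l'\}$ with $l<l'$. Then*
$$\rho(\eta_j)_{1,6}\equiv-(a_l-a_2)(a_{l'}-a_2)\pmod{\Lambda^{\ge4}}.$$

*Proof.* By (1), the first five entries of $g_j\cdot(p_1,\dots,p_6)$ are $p_1,p_2,p_l,p_{l'},p_6$. The braid $g_j^{-1}$ does not affect the first entry of a tuple. Now apply Lemma 2.2. ∎

Fix $k\ge1$ and $n\ge5k+1$. For $1\le s\le k$, call $\{5s-4,\dots,5s+1\}$ the $s$-th *block*. Consecutive blocks have one element in common. Let $\eta_{s,j}\in\Gamma_n$ be the braid $\eta_j$ placed on the strands of the $s$-th block.

Put $v_{s,l}=a_{5s-5+l}-a_{5s-3}$ for $l=3,4,5$. These $3k$ vectors are linearly independent. Define
$$\omega_{s,3}=v_{s,4}v_{s,5},\qquad\omega_{s,4}=v_{s,3}v_{s,5},\qquad\omega_{s,5}=v_{s,3}v_{s,4}.$$
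For $J=(j_1,\dots,j_k)\in\{3,4,5\}^k$, set
$$\omega_J=\omega_{1,j_1}\cdots\omega_{k,j_k},\qquad
\beta_J=[\dots[[\eta_{1,j_1},\eta_{2,j_2}],\eta_{3,j_3}],\dots,\eta_{k,j_k}]\in\gamma_k\Gamma_n .$$
The $3^k$ elements $\omega_J\in\Lambda^{2k}$ are distinct monomials in the $v_{s,l}$, so they are linearly independent.

**Proposition 2.4.** *We have $\rho(\beta_J)\equiv1+X_J\pmod{\Lambda^{\ge2k+2}}$, where the matrix $X_J$ has entries in $\Lambda^{2k}$ and*
$$(X_J)_{1,5k+1}=(-1)^k\omega_J .$$

*Proof.* Suppose that $A=1+X$ and $B=1+Y$, where $X$ has entries in $E\cap\Lambda^{\ge2i}$ and $Y$ has entries in $E\cap\Lambda^{\ge2}$. Then
$$[A,B]=1+(XY-YX)A^{-1}B^{-1}\equiv1+XY-YX\pmod{\Lambda^{\ge2i+4}}.$$
Let $Y_s$ be the degree two component of $\rho(\eta_{s,j_s})$. By induction, the required congruence holds with $X_J$ equal to the left-normed Lie bracket of $Y_1,\dots,Y_k$. This bracket is a signed sum of products $Y_{\pi(1)}\cdots Y_{\pi(k)}$ over permutations $\pi$, and $Y_1\cdots Y_k$ has coefficient $1$.

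An entry of $Y_s$ vanishes unless both of its indices lie in the $s$-th block. So the $(1,5k+1)$ entry of such a product is a sum over sequences
$$1=i_0,\ i_1,\ \dots,\ i_k=5k+1$$
in which $i_{s-1}$ and $i_s$ lie in block $\pi(s)$. Each step increases the index by at most 5. This forces $i_s=5s+1$ for all $s$, and hence $\pi=\mathrm{id}$. By Lemma 2.3,
$$(X_J)_{1,5k+1}=\prod_{s=1}^k(Y_s)_{5s-4,\,5s+1}=\prod_{s=1}^k(-\omega_{s,j_s}).\qquad∎$$

## 3 The Number of 3-Move Classes

In this section we show how much the Burnside group fails to see. Write $B(r,3)$ for the free group of exponent three on $r$ generators. The trivial $n$-component link has Burnside group $B(n-1,3)$.

**Theorem 3.1.** *Let $n\ge16$ and $k=\lfloor(n-1)/5\rfloor$.*

1. *Each link $\widehat{\beta_J}$ has Burnside group $B(n-1,3)$, but is not 3-move equivalent to a trivial link.*
2. *The closed $n$-braids with Burnside group $B(n-1,3)$ lie in at least $3^{\,3^k-2n^2}$ distinct 3-move classes.*

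We use three published facts.

- Take a generator $y_\alpha$ for each arc of a diagram, and a relation $y_{\alpha'}=y_\gamma y_\alpha^{-1}y_\gamma$ for each crossing. Setting one generator equal to $1$ gives a presentation of the fundamental group of the double branched cover [W; DP1].
- The group $B(r,3)$ has order $3^{r+\binom r2+\binom r3}$, and $\gamma_4B(r,3)=1$ [LW].
- If a group $A$ acts on a group $G$ and acts trivially on $G/\gamma_2G$, then $\gamma_kA$ acts trivially on $G/\gamma_{k+1}G$ [A].

**Lemma 3.2.** *If $\beta\in\gamma_3\Gamma_n$, then the Burnside group of $\widehat\beta$ is $B(n-1,3)$.*

*Proof.* Let $G=B(n,3)$, with free generators $y=(y_1,\dots,y_n)$. The operation $p*q=qp^{-1}q$ makes $G$ a commutative kei. For a braid $\beta$, define an endomorphism $\varphi_\beta$ of $G$ by $\varphi_\beta(y_i)=(\beta\cdot y)_i$. Then $\varphi_{\beta'\beta}=\varphi_\beta\varphi_{\beta'}$, so $\beta\mapsto\varphi_\beta^{-1}$ is an action of $B_n$ by automorphisms.

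On $G/\gamma_2G\cong\mathbb F^n$ the operation becomes $p*q=-p-q$. Thus $\Gamma_n$ acts trivially on this quotient. It follows that $\gamma_3\Gamma_n$ acts trivially on $G/\gamma_4G=G$.

The Burnside group of $\widehat\beta$ is the quotient of $G$ by the relations $\varphi_\beta(y_i)=y_i$ and $y_n=1$. For $\beta\in\gamma_3\Gamma_n$, only the last of these has any effect. ∎

*Proof of Theorem 3.1.* Since $k\ge3$, every $\beta_J$ lies in $\gamma_3\Gamma_n$. By Lemma 2.1 and Proposition 2.4, the exterior ideal of $\widehat{\beta_J}$ is non-zero. Part (1) now follows from Lemma 3.2 and Proposition 1.4(a).

For part (2), fix an ordering of $\{3,4,5\}^k$. For each function $f:\{3,4,5\}^k\to\{0,1,2\}$, put
$$\beta_f=\prod_J\beta_J^{f(J)}\in\gamma_3\Gamma_n .$$
All the links $\widehat{\beta_f}$ have Burnside group $B(n-1,3)$. By Proposition 2.4,
$$\rho(\beta_f)\equiv1+\sum_Jf(J)X_J\pmod{\Lambda^{\ge2k+2}}.$$
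By Proposition 1.4(c), the space $W_k(\widehat{\beta_f})$ is spanned by $n^2$ elements, and it contains
$$\omega_f=\sum_Jf(J)\,\omega_J .$$
The $\omega_J$ are linearly independent, so the $3^{3^k}$ elements $\omega_f$ are distinct.

Fix $f$, and suppose that $\widehat{\beta_g}$ is 3-move equivalent to $\widehat{\beta_f}$. By Proposition 1.4(a), some element of $GL(V)$ carries $W_k(\widehat{\beta_f})$ onto $W_k(\widehat{\beta_g})$. Hence $\omega_g$ lies in the union of the $GL(V)$-translates of $W_k(\widehat{\beta_f})$. This union has at most $3^{n^2}\cdot3^{n^2}$ elements. Each 3-move class therefore contains $\widehat{\beta_g}$ for at most $3^{2n^2}$ of the $3^{3^k}$ functions $g$. ∎

**Remark.** The Burnside group of any closed $n$-braid is a quotient of $B(n-1,3)$ by $n$ relations. There are at most $|B(n-1,3)|^n\le3^{n^4}$ such groups, which is the bound quoted in the introduction.

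**Remark.** A 3-move between two different components joins them. So every class counted in Theorem 3.1 contains a knot.

## 4 The Infinite Generation of the Skein Algebras

We now return to the modules of Definition 0.1.

**Theorem 4.1.** *Let $d\ge3$.*

1. *The ring $\mathcal S^d$ is not Noetherian. In particular, it is not a finitely generated $R_d$-algebra.*
2. *For every $m\ge2$, the $\mathcal S^d$-module $\mathcal T_m^d$ is not finitely generated.*

*Both statements remain true after all links are inverted in $\mathcal S^d$.*

The proof uses two sequences of links. For $k\ge1$, take $n=5k+1$ and $J=(5,\dots,5)$, and let $K_k$ be the closure of $\beta_J$. Choose a small ball that meets $K_k$ in the second and third strands, just before the braid begins. Let $K_k'$ be obtained by replacing these two arcs with a cap and a cup.

**Lemma 4.2.** *There are integers $w_k>w_k'\ge0$ such that*
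$$h_{K_k}=(1+t)^{5k+1}\bigl(1-w_kt^{2k}+O(t^{2k+1})\bigr),\qquad
h_{K'_k}=(1+t)^{5k}\bigl(1-w'_kt^{2k}+O(t^{2k+1})\bigr).$$

*Proof.* Write $\beta=\beta_J$. The first formula holds with $w_k=\dim W_k(K_k)$, by Lemma 2.1 and Propositions 1.4(c) and 2.4. Moreover $\omega_J\in W_k(K_k)$.

The colourings of $K_k'$ by a commutative kei $Q$ are the tuples $p\in Q^n$ satisfying
$$p_2=p_3,\qquad(\beta\cdot p)_2=(\beta\cdot p)_3,\qquad(\beta\cdot p)_i=p_i\quad\text{for }i\ne2,3 .$$
Since $\beta\in\Gamma_n$, it follows that $V(K_k')=V/\langle a_3-a_2\rangle$. This space has dimension $5k$.

Let $Z$ be the image of $\rho(\beta)-1$ under the induced map of exterior algebras. By (3), the module $M(K_k')$ has generators $x_1,\dots,x_n$ and relations
$$x_2=x_3,\qquad(Zx)_2=(Zx)_3,\qquad(Zx)_i=0\quad\text{for }i\ne2,3 .$$
Eliminating $x_3$ leaves a presentation on $5k$ generators whose entries are $\mathbb F$-linear combinations of entries of $Z$. Proposition 1.4(c) gives the second formula, with $w_k'=\dim W_k(K_k')$. It also shows that $W_k(K_k')$ is contained in the image of $W_k(K_k)$.

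The non-zero element $\omega_J$ has the factor $v_{1,3}=a_3-a_2$, so its image is zero. Therefore $w_k'<w_k$. ∎

*Proof of Theorem 4.1.* Define a ring homomorphism $\varepsilon:R_d\to\mathbb Z$ by
$$\varepsilon(\lambda)=1,\qquad\varepsilon(\kappa_\infty)=0,\qquad\sum_{i=0}^d\varepsilon(\kappa_i)x^i=(x^3-1)(x-1)^{d-3}.$$
This is well defined because the constant and leading coefficients of the polynomial are $\pm1$.

Consider a function from tangles to an abelian group which ignores framings and is unchanged by 3-moves. Its value on $L_i$ depends only on $i$ modulo 3. The polynomial above is divisible by $x^3-1$, so the function satisfies the relations of Definition 0.1 with $R_d$ acting through $\varepsilon$.

Let $G\subseteq\mathbb Q(t)^\times$ be the subgroup generated by all the polynomials $h_L$. By Proposition 1.4, the rule $L\mapsto[h_L]$ defines a ring homomorphism from $\mathcal S^d$ to the group ring $\mathbb Z[G]$. Let $\overline{\mathcal S}$ be the localization of $\mathcal S^d$ in which all links are inverted. Links map to units, so we obtain a surjection
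$$\overline{\mathcal S}\longrightarrow\mathbb Z[G].$$

(1) The unknot has $h=1+t$. By Lemma 4.2, the group $G$ therefore contains elements
$$\xi_k=1-w_kt^{2k}+O(t^{2k+1}),\qquad w_k>0,\quad k\ge1.$$
These are multiplicatively independent. Indeed, in a finite product $\prod\xi_k^{e_k}$, let $k$ be the least index with $e_k\ne0$. Then the coefficient of $t^{2k}$ is $-e_kw_k\ne0$.

So the subgroups $G_k=\langle\xi_1,\dots,\xi_k\rangle$ increase strictly, and so do the kernels of the maps $\mathbb Z[G]\to\mathbb Z[G/G_k]$. Hence neither $\mathbb Z[G]$ nor $\overline{\mathcal S}$ is Noetherian. A localization of a Noetherian ring is Noetherian, so $\mathcal S^d$ is not Noetherian. As $R_d$ is Noetherian, neither $\mathcal S^d$ nor $\overline{\mathcal S}$ is a finitely generated $R_d$-algebra.

(2) Given a tangle $T$ with $2m$ endpoints, close its last $m-2$ strands as in a braid closure. Close the remaining four endpoints in the two crossingless ways, and call the resulting links $C(T)$ and $C'(T)$. The rule
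$$T\longmapsto\bigl[(h_{C(T)},\,h_{C'(T)})\bigr]$$
defines a map $\mathcal T_m^d\to\mathbb Z[G\times G]$. By Proposition 1.4(b), it is $\mathcal S^d$-linear when $\mathcal S^d$ acts through the diagonal subgroup of $G\times G$. It extends to $\overline{\mathcal S}\otimes_{\mathcal S^d}\mathcal T_m^d$.

Suppose that either of these two modules is finitely generated. Then its image is supported on finitely many cosets of the diagonal. The ratio $h_{C(T)}/h_{C'(T)}$ would then take only finitely many values.

The complement in $S^3$ of the small ball used to define $K_k'$ is a ball containing a tangle with four endpoints. Add $m-2$ vertical strands to obtain a tangle $T_k$. With a suitable identification of the boundary, $C(T_k)$ and $C'(T_k)$ are $K_k$ and $K_k'$, each together with $m-2$ split unknots. Lemma 4.2 gives
$$\frac{h_{C(T_k)}}{h_{C'(T_k)}}=(1+t)\bigl(1-(w_k-w_k')t^{2k}+O(t^{2k+1})\bigr),\qquad w_k-w_k'>0 .$$
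These ratios are distinct for distinct $k$, which is a contradiction. ∎

**Remark.** The proof of part (1) also applies to oriented links, with a relation of degree $d\ge3$ on parallel strands and no term $L_\infty$. One forgets the orientation before applying $h$.

Two matters are not settled here. First, the specialization $\varepsilon$ sends $\kappa_\infty$ to zero, and for $d=3$ it also kills $\kappa_1$ and $\kappa_2$. Theorem 4.1 therefore says nothing about coefficient rings in which those elements are invertible. Second, the exterior ideal takes only finitely many values on links with a given number of Fox 3-colourings, and we do not know whether such links form finitely many 3-move classes.
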